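\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A (Affine Koszul resolution, Yan--Zhu)}
\newtheorem*{theoremB}{Theorem B (Contractibility of mutation kernels)}
\newtheorem*{theoremC}{Theorem C (Mutation kernels detect right divisors)}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
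\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Fr}{Fr}

\title[Mutation kernels and Koszul resolutions]{Affine Dual Braid Monoids:\\ Mutation Kernels, Coverings, and Koszul Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yan and Zhu proved that the dual braid monoid algebra of a crystallographic affine Coxeter system is Koszul, with a minimal resolution indexed by the faces of an exceptional cluster complex. We give a short proof of their theorem.

The monoid acts on the derived category of a tame hereditary algebra by left mutation functors. We show that the exceptional objects annihilated by a nonidentity element span a contractible subcomplex of the cluster complex. A covering argument then shows that these objects determine the simple right divisors of that element, and proves right cancellation at the same time. Exactness of the resolution follows. The proof uses no Garside structure, no completion of the noncrossing partition poset and no geometry of the cluster fan.
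\end{abstract}

\maketitle

\section{Introduction}

\subsection{The affine Koszul problem}
Throughout, $(W,S)$ is a finite direct product of irreducible crystallographic affine Coxeter systems, $n=|S|$, and $c$ is a Coxeter element. We write $P_c=[1,c]_T$ for the interval below $c$ in absolute order, $M_c$ for its interval monoid, and $A_c=\kk[M_c]$ for the monoid algebra over a field $\kk$.

For finite Coxeter groups the corresponding monoid is the dual braid monoid of Bessis \cite{Bes}. Josuat-Verg\`es and Nadeau \cite{JVN} proved that its algebra is Koszul. They built a complex of free modules on the positive cluster complex and split it into strands indexed by the elements $b$ of the monoid. The strand of $b$ is the chain complex of a ball, determined by the greatest simple right divisor of $b$.

In affine type $P_c$ may fail to be a lattice, so that this divisor may not exist. Yan and Zhu \cite{YZ} nevertheless extended the theorem. To control divisors, they pass to the McCammond--Sulway completion \cite{MS}, prove a positivity theorem in an amalgamated product, find a finite Coxeter component common to all maximal divisors, and embed $M_c$ in a group. To control topology, they split wide subcategories into Dynkin and affine blocks. Dynkin blocks give finite cluster balls, and affine blocks are treated through the Reading--Stella fan \cite{RS}, the generalized Schoenflies theorem and a nerve argument. We give a proof that needs none of these steps.

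\subsection{Main theorem}
Let $\cH=\operatorname{mod}\Lambda$ be any hereditary realization of $(W,S,c)$, as in Section~\ref{sec:prelim}. The \emph{rectified exceptional cluster complex} $\Delta=\Delta_c^{\mathrm{exc}}(\cH)$ of \cite{YZ} is the flag complex on the exceptional modules with the following edges.
\begin{itemize}
\item Two distinct modules that are both preinjective, or both not preinjective, are adjacent if $\Ext^1$ between them vanishes in both directions.
\item A preinjective $I$ and a non-preinjective $N$ are adjacent if $\Hom(N,I)=0$.
\end{itemize}
For reducible $W$ this is the join of the complexes of the factors. A face $F$ can be ordered into an exceptional sequence, and the product of the associated reflections is its \emph{weight} $\omega(F)\in P_c$. For $X\in F$, the element
\[
 q_X(F)=\omega(F)\,\omega(F\setminus\{X\})^{-1}
\]
is a reflection in $P_c$; see Lemma~\ref{lem:faces}. Let $\Fr_q(\Delta)$ be the set of faces with $q$ vertices, and choose any total order on the vertices. Put $\sP_q=A_c\otimes_\kk\kk\Fr_q(\Delta)$ and, for $F=\{X_1<\dots<X_q\}$,
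\begin{equation}\label{eq:d}
 d(a\otimes[F])=\sum_{i=1}^q(-1)^{i-1}\,a\,q_{X_i}(F)\otimes[F\setminus\{X_i\}].
\end{equation}

\begin{theoremA}
For every $(W,S,c)$ as above and every field $\kk$, the sequence
\[
 0\longrightarrow\sP_n\longrightarrow\cdots\longrightarrow\sP_1\longrightarrow\sP_0\longrightarrow\kk\longrightarrow0
\]
is a minimal linear graded free resolution of the trivial left $A_c$-module. Hence $A_c$ is Koszul, the space $\Tor_q^{A_c}(\kk,\kk)\cong\kk\Fr_q(\Delta)$ lies in internal degree $q$, and $\pd_{A_c}\kk=|S|$.
\end{theoremA}

As in \cite{YZ}, Koszul means that $\kk$ has a linear graded free resolution; the graded pieces of $A_c$ may be infinite-dimensional.

\subsection{Mutation kernels and contractibility}
Each $w\in P_c$ corresponds to a thick subcategory $\cW_w$ of $D^b(\cH)$. Let $L_w$ be the left mutation through $\cW_w$, that is, the projection onto $\cW_w^\perp$. These functors satisfy the defining relations of $M_c$. Thus an element $b=w_1\cdots w_k$ has a well-defined \emph{mutation kernel}
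\[
 \cN(b)=\{Y\in D^b(\cH):L_{w_1}\cdots L_{w_k}Y=0\}.
\]
Write $\Delta[\cN(b)]$ for the subcomplex induced on the vertices that lie in $\cN(b)$.

\begin{theoremB}
If $1\ne b\in M_c$, then $\Delta[\cN(b)]$ is contractible.
\end{theoremB}

There are two cases. If $\cN(b)$ contains a nonregular module, the complex can be built by adding vertices with contractible links. Otherwise it is a cone, whose apex is a longest object of $\cN(b)$ in a suitable tube. This apex does the work of the finite core of \cite{YZ}.

\subsection{From contractibility to divisibility}
Theorem~B is proved without any information about divisibility in $M_c$. That information is then deduced from it.

\begin{theoremC}
Let $b\in M_c$ and $w\in P_c$. The equation $b=aw$ has exactly one solution $a\in M_c$ if $\cW_w\subseteq\cN(b)$, and has no solution otherwise.
\end{theoremC}

By induction on degree, the factorizations $b=aw$ with $w\ne1$ form a covering of a poset homotopy equivalent to $\Delta[\cN(b)]$. The presentation of $M_c$ says that this covering is connected, so it has one sheet. Theorems~B and~C give Theorem~A at once. We do not reprove the embedding of $M_c$ in its interval group, which is not part of Theorem~A.

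Several ingredients come from earlier work. The complex \eqref{eq:d} and its splitting into strands are taken from \cite{JVN,YZ}. We work in a tilt of $\cH$ which is the classical passage from tame hereditary algebras to sheaves on weighted projective lines \cite{Len,GL}; the same tilt is applied to Dynkin blocks in \cite{YZ}, and its cluster theory is studied in \cite{BKL}. The recursion satisfied by $\cN(b)$ is modelled on that for the largest simple divisor of a positive braid \cite{Mic}. Hanson and Reading \cite{HRe} used non-exceptional wide subcategories to supply the meets and joins missing from $P_c$. Other categorical actions related to ours are the twist functors with which Licata and Queffelec \cite{LQ} describe the dual Garside structure in type $ADE$, and the monoids of projection functors of Grensing \cite{Gre}. No result of \cite{YZ} or \cite{JVN} is used in our proofs.

Section~\ref{sec:prelim} collects the standard facts we need. Sections~\ref{sec:contractible} and~\ref{sec:kernels} prove Theorem~B, Section~\ref{sec:covering} proves Theorem~C, and Section~\ref{sec:resolution} proves Theorem~A. Appendix~\ref{app:roots}, which the proof does not use, relabels the basis of the resolution by Reading--Stella roots.

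\section{Interval monoids and the tilted hereditary category}\label{sec:prelim}

\subsection{The interval monoid}
Let $T$ be the set of reflections, $\ell_T$ the reflection length and $\le_T$ the absolute order. Call a pair $(v,u)$ of elements of $W$ \emph{reduced} if $vu\in P_c$ and $\ell_T(vu)=\ell_T(v)+\ell_T(u)$. Then $u,v\in P_c$. For $w\in P_c$, we have $u\le_Tw$ exactly when $(wu^{-1},u)$ is reduced.

The monoid $M_c$ has generating set $P_c\setminus\{1\}$ and one relation $v\cdot u=vu$ for each reduced pair of generators. It is graded by $\deg w=\ell_T(w)$ and is generated by the reflections in $P_c$. We view $P_c$ as a subset of $M_c$. Expressions involving inverses are computed in $W$.

\subsection{Exceptional subcategories}
A hereditary realization of $(W,S,c)$ is a category $\cH=\operatorname{mod}\Lambda$, where $\Lambda$ is a finite-dimensional hereditary algebra over a field $K$ whose Weyl group is $(W,S)$ and whose simple modules, in an exceptional order, define $c$. Every block of $\Lambda$ is tame and representation-infinite. We do not assume that $\Lambda$ is connected.

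Put $\cD=D^b(\cH)$. Objects are considered up to isomorphism. We write $\langle\mathcal X\rangle$ for the thick subcategory generated by $\mathcal X$, and
\[
 \mathcal X^\perp=\{Y\in\cD:\Hom(X,Y[i])=0\text{ for all }X\in\mathcal X,\ i\in\mathbb Z\}.
\]
A module is \emph{exceptional} if it has no self-extensions and its endomorphism ring is a division ring. An exceptional object $X\in\cD$ is a shift of such a module. Its class defines a reflection $t_X$, and $\langle X\rangle$ consists of the finite sums of shifts of $X$. A sequence $(X_1,\dots,X_r)$ of exceptional objects is \emph{exceptional} if $X_i\in X_j^\perp$ whenever $i<j$.

We state the following theorem for thick subcategories of $\cD$. These correspond to the wide subcategories of $\cH$ by intersection with $\cH$ \cite{Bru}.

\begin{theorem}[{\cite{IS}, \cite[Proposition~4.6 and Corollary~7.5]{HK}}]\label{thm:HK}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
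\item The map $(X_i)\mapsto(t_{X_i})$ is a bijection from exceptional sequences of $n$ modules to reduced reflection factorizations of $c$.
\item There is an order isomorphism $w\mapsto\cW_w$ from $P_c$ to the poset of thick subcategories generated by exceptional sequences. If $(X_1,\dots,X_r)$ is exceptional, then $w=t_{X_1}\cdots t_{X_r}$ lies in $P_c$, has length $r$, and satisfies $\cW_w=\langle X_1,\dots,X_r\rangle$.
\end{enumerate}
\end{theorem}

If $(v,u)$ is reduced, then reduced factorizations of $v$ and $u$ concatenate to part of one for $c$. Hence
\begin{equation}\label{eq:semiorth}
 \cW_v\subseteq\cW_u^\perp,\qquad \cW_{vu}=\langle\cW_v,\cW_u\rangle .
\end{equation}

We also use \cite[Lemma~4.1 and Corollary~4.2]{HR}: an indecomposable module without self-extensions is exceptional, and the distinct indecomposable summands of a module without self-extensions can be ordered into an exceptional sequence.

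\subsection{The tilted heart}
Let $\tau$ be the Auslander--Reiten translation of $\cD$ and $D=\Hom_K(-,K)$. Then $\Hom(X,Y[1])\cong D\Hom(Y,\tau X)$, and $\tau$ sends the indecomposable projectives to the objects $I[-1]$ with $I$ indecomposable injective \cite{Hap}.

We recall the structure of $\cH$ from \cite{DR1,DR2,Rin}. Each indecomposable module is preprojective, regular or preinjective. The defect, summed over the blocks, is a linear form on $K_0(\cH)$ that is respectively negative, zero and positive on these three classes. If $I$ is preinjective and $N$ is preprojective or regular, then
\begin{equation}\label{eq:separation}
 \Hom(I,N)=0=\Ext^1(N,I).
\end{equation}
The regular modules form a wide subcategory, which is a direct sum of \emph{tubes}, with no maps or extensions between different tubes. A tube has finitely many simple objects, say $p$, and $\tau$ permutes them cyclically. Its indecomposables are uniserial and are determined by their top and their length, with composition factors $R,\tau R,\tau^2R,\dots$ read from the top. We write $|Z|$ for the length of $Z$ in its tube.

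Let $\cC\subseteq\cD$ be the additive closure of the preprojective modules, the regular modules and the objects $I[-1]$ with $I$ preinjective. The nonregular indecomposables of $\cC$ will be called \emph{bundles}. From now on $\Ext^1(X,Y)$ means $\Hom(X,Y[1])$, and exact sequences and cohomology objects are taken in $\cC$.

\begin{lemma}[Structure of the heart]\label{lem:heart}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cC$ is the heart of a bounded $t$-structure on $\cD$, it is stable under $\tau$, and $\Hom(\cC,\cC[i])=0$ for $i\ne0,1$. Every object of $\cD$ is the sum of its shifted cohomology objects. If $\cA$ is thick, then $\cA\cap\cC$ is closed under kernels, extensions and summands.
\item The bundles are exceptional and can be listed as $(V_i)_{i\in\mathbb Z}$ so that $\Hom(V_j,V_i)=0=\Ext^1(V_i,V_j)$ for $i<j$.
\item If $V$ is a bundle and $R$ is regular, then $\Ext^1(V,R)=0=\Hom(R,V)$. Subobjects and quotients of regular objects are regular.
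\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:separation}, the preinjectives form the torsion class of a split torsion pair, and $\cC$ is the corresponding tilted heart \cite[Chapter~I, Section~2]{HRS}. Stability under $\tau$ follows from the description of $\tau$ on projectives. The vanishing follows from heredity and \eqref{eq:separation}. Every indecomposable of $\cD$ is a shift of a module, hence of an object of $\cC$, which gives the splitting. In particular the cone of a map $f$ in $\cC$ is $(\ker f)[1]\oplus\operatorname{coker}f$, and the last assertion follows.

(b) Number the indecomposable projectives $V_1,\dots,V_n$ so that $\Hom(V_j,V_i)=0$ for $i<j$, and extend the numbering by $V_{i-n}=\tau V_i$. The $V_i$ with $i\ge1$ are the preprojectives, and the others are the shifted preinjectives. Each is a translate of a projective, hence exceptional. To check either vanishing, translate so that the first argument is projective; the claim is then immediate.

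(c) Translating $V$ to a projective gives $\Ext^1(V,R)=0$, and so $\Hom(R,V)\cong D\Ext^1(V,\tau R)=0$. Minus the defect is additive on $\cC$, positive on bundles and zero on regular objects. This gives the last assertion.
\end{proof}

We identify each exceptional module with its shift in $\cC$.

\begin{lemma}[Faces and weights]\label{lem:faces}
Distinct exceptional objects $X,Y\in\cC$ are adjacent in $\Delta$ if and only if $\Ext^1(X,Y)=0=\Ext^1(Y,X)$. Every face $F$ can be ordered into an exceptional sequence, and its weight is the element $\omega(F)\in P_c$ of length $|F|$ with $\cW_{\omega(F)}=\langle F\rangle$. For $X\in F$, the element $q_X(F)$ is a reflection in $P_c$, and
\begin{equation}\label{eq:quotient}
 \omega(F)=q_X(F)\cdot\omega(F\setminus\{X\})\quad\text{in }M_c.
\end{equation}
\end{lemma}

\begin{proof}
For $I$ preinjective and $N$ not preinjective, $\Ext^1(N,I[-1])=\Hom(N,I)$ and $\Ext^1(I[-1],N)=0$. For all other pairs the shift changes nothing. This proves the first assertion.

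List the bundles of $F$ by increasing index, and then its regular members in an exceptional order, which exists by \cite{HR}. The resulting sequence is exceptional by Lemma~\ref{lem:heart}. Theorem~\ref{thm:HK} gives the description of $\omega(F)$. It also shows that $\omega(F\setminus\{X\})\le_T\omega(F)$, with lengths differing by one. The rest follows.
\end{proof}

\section{Contractible subcomplexes}\label{sec:contractible}

For a subcategory $\cU$, let $\Delta[\cU]$ be the subcomplex induced on the vertices in $\cU$. Contractible spaces are nonempty. We use two elementary facts. A simplicial complex is contractible if the deletion and the link of some vertex are both contractible. A directed union of contractible subcomplexes is contractible.

\subsection{Subcategories containing a bundle}
Call a subcategory $\cU\subseteq\cC$ \emph{closed} if it is closed under extensions and direct summands. In that case, for every vertex $X$, the subcategory
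\[
 \cU^X=\{Y\in\cU:\Ext^1(X,Y)=0=\Ext^1(Y,X)\}
\]
is closed too.

\begin{proposition}[Adding vertices]\label{prop:bundle}
If $\cU$ is closed and contains a bundle, then $\Delta[\cU]$ is contractible.
\end{proposition}

\begin{proof}
\emph{Step 1: the bundles.} For $J\subseteq\mathbb Z$, let $\Delta[\cU;J]$ be induced on the bundles $V_k\in\cU$ with $k\in J$. We show that it is empty or contractible for every closed $\cU$ and every finite interval $J$, by induction on $|J|$. We may assume that it has at least two vertices. Let $V_i,V_j$, with $i<j$, be the two of largest index.

We claim that they are adjacent. By Lemma~\ref{lem:heart}(b), it suffices to split an arbitrary extension
\[
 0\longrightarrow V_i\longrightarrow E\longrightarrow V_j\longrightarrow0 .
\]
An indecomposable summand of $E$ has a nonzero map to one of $V_i,V_j$, and a nonzero map from one of them. By Lemma~\ref{lem:heart}(b),(c), it is a bundle $V_k$ with $i\le k\le j$. It lies in $\cU$, so $k\in\{i,j\}$. If $V_j$ is a summand of $E$, the composite $V_j\to E\to V_j$ is nonzero because $\Hom(V_j,V_i)=0$, and is therefore invertible. Otherwise $E$ is a power of $V_i$, and the nonzero map $V_i\to E$ splits. This proves the claim.

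Put $J'=\{k\in J:k<j\}$. The deletion of $V_j$ is $\Delta[\cU;J']$ and its link is $\Delta[\cU^{V_j};J']$. Both contain $V_i$, so both are contractible by induction. Hence $\Delta[\cU;J]$ is contractible. Taking the union over $J$, we see that $\Delta[\cU;\mathbb Z]$ is contractible whenever $\cU$ contains a bundle.

\emph{Step 2: the regular vertices.} Let $V\in\cU$ be a bundle and $R\in\cU$ a regular vertex. We first show that $\cU^R$ contains a bundle. Take an extension
\[
 0\longrightarrow V\longrightarrow E\longrightarrow R^m\longrightarrow0
\]
whose components span $\Ext^1(R,V)$. The connecting map $\Hom(R,R^m)\to\Ext^1(R,V)$ is onto and $\Ext^1(R,R)=0$, so $\Ext^1(R,E)=0$. Since $E$ contains $V$, it is not regular. Any bundle summand of $E$ lies in $\cU^R$, by Lemma~\ref{lem:heart}(c).

For a finite set $\Sigma$ of regular vertices in $\cU$, let $K(\cU,\Sigma)$ be induced on $\Sigma$ and the bundles of $\cU$. We show by induction on $|\Sigma|$ that it is contractible for every closed $\cU$ containing a bundle. Step~1 treats $\Sigma=\varnothing$. For $R\in\Sigma$, put $\Sigma'=\Sigma\setminus\{R\}$. The deletion of $R$ is $K(\cU,\Sigma')$ and its link is $K(\cU^R,\Sigma'\cap\cU^R)$, and the induction hypothesis applies to both. Finally, $\Delta[\cU]$ is the directed union of the $K(\cU,\Sigma)$.
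\end{proof}

\subsection{Anchored subcategories}

\begin{definition}
A thick subcategory $\cA$ is \emph{bounded in a tube} $\cT$ if the indecomposables of $\cA\cap\cT$ have bounded length. It is \emph{anchored} if it contains a bundle, or if it is bounded in some tube $\cT$ with $\cA\cap\cT\ne0$.
\end{definition}

\begin{proposition}[Anchored implies contractible]\label{prop:anchored}
If $\cA$ is anchored, then $\Delta[\cA]$ is contractible.
\end{proposition}

\begin{proof}
If $\cA$ contains a bundle, apply Proposition~\ref{prop:bundle} to $\cA\cap\cC$. Otherwise all vertices of $\Delta[\cA]$ are regular, and for some tube $\cT$ there is an indecomposable $Y$ of maximal length in $\cA\cap\cT$.

Let $Y\to E$ be a monomorphism with $E\in\cA\cap\cT$. As $Y$ has simple socle, its component in some indecomposable summand of $E$ is a monomorphism. By maximality that component is an isomorphism, so $Y\to E$ splits. Dually, every epimorphism $E\to Y$ with $E\in\cA\cap\cT$ splits. Thus $\Ext^1(Y,Z)=0=\Ext^1(Z,Y)$ for all $Z\in\cA\cap\cT$, including $Z=Y$. The same holds for $Z$ in any other tube. So $Y$ is a vertex, and $\Delta[\cA]$ is a cone with apex $Y$.
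\end{proof}

\section{Mutation kernels}\label{sec:kernels}

\subsection{The action of the monoid}
A subcategory generated by an exceptional sequence is admissible \cite[Section~3]{Bon}. Thus, for $w\in P_c$, every $Y\in\cD$ lies in a triangle
\begin{equation}\label{eq:triangle}
 Y'\longrightarrow Y\longrightarrow L_wY\longrightarrow Y'[1],\qquad Y'\in\cW_w,\quad L_wY\in\cW_w^\perp ,
\end{equation}
unique up to isomorphism, and $L_w$ is a triangle functor. Its kernel is $\cW_w$, and it fixes the objects of $\cW_w^\perp$.

\begin{lemma}[Interval relations]\label{lem:relations}
If $(v,u)$ is reduced, then $L_vL_uY\cong L_{vu}Y$ for all $Y\in\cD$.
\end{lemma}

\begin{proof}
We use \eqref{eq:semiorth}. The cone of $L_uY\to L_vL_uY$ lies in $\cW_v\subseteq\cW_u^\perp$. Hence $L_vL_uY$ lies in $\cW_u^\perp\cap\cW_v^\perp=\cW_{vu}^\perp$. By the octahedral axiom, the cone of $Y\to L_vL_uY$ lies in $\langle\cW_v,\cW_u\rangle=\cW_{vu}$. Now apply the uniqueness of \eqref{eq:triangle}.
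\end{proof}

It follows that the thick subcategory $\cN(b)=\ker(L_{w_1}\cdots L_{w_k})$ depends only on the element $b=w_1\cdots w_k$ of $M_c$. We have $\cN(1)=0$ and, for $a\in M_c$ and $w\in P_c$,
\[
 \cN(w)=\cW_w,\qquad \cN(aw)=\{Y:L_wY\in\cN(a)\}.
\]
In particular,
\begin{equation}\label{eq:kernel}
 \cW_w\subseteq\cN(aw),\qquad \cN(aw)\cap\cW_w^\perp=\cN(a)\cap\cW_w^\perp .
\end{equation}

\subsection{Kernels are anchored}

\begin{proposition}[Persistence of anchors]\label{prop:kernel-anchored}
If $1\ne b\in M_c$, then $\cN(b)$ is anchored.
\end{proposition}

\begin{proof}
We use induction on $\deg b$. Write $b=at$, where $t=t_X$ and $X\in\cC$ is exceptional. Put $\cA=\cN(a)$ and $\cB=\cN(b)$. By \eqref{eq:kernel},
\[
 X\in\cB,\qquad \cB\cap X^\perp=\cA\cap X^\perp .
\]
If $X$ is a bundle, we are done. So let $X$ lie in a tube $\cT$, with $p$ simple objects. We are also done if $\cB$ is bounded in $\cT$. Assume that it is not.

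\emph{Step 1: $\cA\cap X^\perp$ is not bounded in $\cT$.} Let $Z\in\cB\cap\cT$ be indecomposable with $|Z|>|X|$. The cohomology of \eqref{eq:triangle} gives an exact sequence
\[
 X^r\longrightarrow Z\longrightarrow E\longrightarrow X^s,\qquad E=H^0(L_tZ).
\]
By Lemma~\ref{lem:heart}(c), $E$ lies in $\cT$. As a summand of $L_tZ$, it also lies in $\cA\cap X^\perp$. The subobjects of $Z$ form a chain, so the image of $X^r$ has length at most $|X|$. Thus $E$ has a uniserial subobject of length at least $|Z|-|X|$, and this subobject embeds in an indecomposable summand of $E$. Since $|Z|$ can be arbitrarily large, Step~1 follows.

In particular $\cA\ne0$, so $a\ne1$ and $\cA$ is anchored by induction. Suppose that $\cA$ is bounded in a tube $\cT'$ with $\cA\cap\cT'\neq0$. Then $\cT'\ne\cT$ by Step~1, so $\cT'\subseteq X^\perp$ and $\cB\cap\cT'=\cA\cap\cT'$. Hence $\cB$ is anchored. It remains to treat the case where $\cA$ contains a bundle $V$.

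\emph{Step 2: in this case $\cA\cap X^\perp$ contains a bundle.} By Step~1, choose an indecomposable $Z\in\cA\cap X^\perp\cap\cT$ with $|Z|\ge|X|+p$. Then $\tau X$ is a quotient of a subobject $Z_0\subseteq Z$. Let $f\colon V\to Z^m$ have as components a basis of $\Hom(V,Z)$, and put
\[
 V'=\ker f\in\cA,\qquad I=\operatorname{im}f\subseteq Z^m .
\]
By Lemma~\ref{lem:heart}(c), $V'$ is nonzero and has no regular summand. So it is a sum of bundles, and $\Hom(X,V')=0$. Consider the exact sequence
\[
 \Hom(V,\tau X)\longrightarrow\Hom(V',\tau X)\longrightarrow\Ext^1(I,\tau X).
\]
The last term is dual to $\Hom(X,I)$, which is zero because $\Hom(X,Z)=0$. The first map is zero as well. Indeed, every map $V\to\tau X$ lifts to $Z_0$, since $\Ext^1(V,-)$ vanishes on regular objects, and every map $V\to Z_0\subseteq Z$ vanishes on $V'$. Therefore
\[
 \Ext^1(X,V')\cong D\Hom(V',\tau X)=0 .
\]
Thus $V'\in\cA\cap X^\perp\subseteq\cB$, and $\cB$ contains a bundle.
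\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Propositions~\ref{prop:kernel-anchored} and~\ref{prop:anchored}.
\end{proof}

\section{Right divisors and coverings}\label{sec:covering}

We give posets the topology of their order complexes, and use two standard facts.
\begin{enumerate}[label=(\roman*)]
\item An order-preserving map $f\colon Q'\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\le w})$ is contractible for every $w\in Q$ \cite[Proposition~1.6]{Q2}.
\item Let $E$ be a contravariant functor from a poset $Q$ to sets, all of whose maps $E(w)\to E(u)$, for $u\le w$, are bijections. Order the pairs $(a,w)$ with $a\in E(w)$ by declaring $(a',u)\le(a,w)$ when $u\le w$ and $a\mapsto a'$. Then this poset is a covering space of $Q$, with fibre $E(w)$ over $w$ \cite[Section~1, Proposition~1]{Q1}.
\end{enumerate}

\begin{proof}[Proof of Theorem C]
By \eqref{eq:kernel}, there is no solution unless $\cW_w\subseteq\cN(b)$. We prove existence and uniqueness by induction on $\deg b$. The case $w=1$ is trivial, and it is the only case when $b=1$. Let $b\ne1$, and put
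\[
 Q=\{w\in P_c\setminus\{1\}:\cW_w\subseteq\cN(b)\},\qquad E(w)=\{a\in M_c:aw=b\}.
\]
For $u\le_Tw$ in $Q$, right multiplication by $wu^{-1}$ maps $E(w)$ to $E(u)$. This makes $E$ a contravariant functor. Its poset of pairs is
\[
 \widetilde Q=\{(a,w)\in M_c\times(P_c\setminus\{1\}):aw=b\},
\]
with $(av,u)\le(a,vu)$ whenever $(v,u)$ is reduced.

\emph{The poset $Q$ is contractible.} The weight $\omega$ is an order-preserving map from the nonempty faces of $\Delta[\cN(b)]$ to $Q$. For $w\in Q$, we have $\omega(F)\le_Tw$ exactly when $F\subseteq\cW_w$. So the preimage of $Q_{\le w}$ is the poset of nonempty faces of $\Delta[\cW_w]=\Delta[\cN(w)]$, which is contractible by Theorem~B. By (i), $Q$ is homotopy equivalent to $\Delta[\cN(b)]$, and Theorem~B applies again.

\emph{The projection $\widetilde Q\to Q$ is a covering.} Let $u\le_Tw$ in $Q$, put $v=wu^{-1}$, and let $a'\in E(u)$. By \eqref{eq:semiorth} and \eqref{eq:kernel},
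\[
 \cW_v\subseteq\cW_w\cap\cW_u^\perp\subseteq\cN(a'u)\cap\cW_u^\perp\subseteq\cN(a').
\]
Since $\deg a'<\deg b$, there is by induction a unique $a$ with $av=a'$. It satisfies $aw=a'u=b$. Thus $E(w)\to E(u)$ is a bijection, and (ii) applies.

\emph{The poset $\widetilde Q$ is nonempty and connected.} A word $w_1\cdots w_k$ in the generators that represents $b$ determines the element $(w_1\cdots w_{k-1},w_k)$ of $\widetilde Q$, and all elements arise in this way. Any two such words are linked by a sequence of defining relations. A relation that does not involve the last letter leaves the element unchanged. A relation that does involve it replaces the element by a comparable one.

A nonempty connected covering of a contractible complex has one sheet. Hence $E(w)$ has exactly one element for each $w\in Q$.
\end{proof}

\begin{remark}
The uniqueness in Theorem~C shows that $M_c$ is right-cancellative. The theorem also identifies $\Delta[\cN(b)]$ with the complex of faces whose weight right-divides $b$. So Theorem~B recovers the contractibility of the fibres studied in \cite{YZ}.
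\end{remark}

\section{The Koszul resolution}\label{sec:resolution}

\begin{proof}[Proof of Theorem A]
Assign to the basis vector $a\otimes[F]$ the degree $a\,\omega(F)\in M_c$. By \eqref{eq:quotient}, the map $d$ preserves this degree. So $\sP_\bullet$ is a direct sum of strands indexed by $b\in M_c$.

By Theorem~C, the assignment $a\otimes[F]\mapsto[F]$ is a bijection from the basis vectors of degree $b$ to the faces $F$ with $\langle F\rangle\subseteq\cN(b)$. These are the faces of $\Delta[\cN(b)]$, including the empty one. Under this bijection, \eqref{eq:d} becomes the simplicial boundary. Thus $d^2=0$, and the strand of $b$ is the augmented chain complex of $\Delta[\cN(b)]$. For $b\ne1$ it is exact by Theorem~B. The strand of $1$ is spanned by $1\otimes[\varnothing]$, and the augmentation maps it isomorphically onto $\kk$. Hence $\sP_\bullet$ is a free resolution of $\kk$.

The module $\sP_q$ is generated in internal degree $q$, and every coefficient $q_X(F)$ has degree one. So the resolution is linear and minimal, and $A_c$ is Koszul. The differential of $\kk\otimes_{A_c}\sP_\bullet$ is zero, which gives $\Tor_q^{A_c}(\kk,\kk)\cong\kk\Fr_q(\Delta)$ in internal degree $q$. Finally, every face satisfies $|F|=\ell_T(\omega(F))\le n$, and the $n$ indecomposable projective modules form a face. Therefore $\sP_q=0$ for $q>n$, while $\Tor_n^{A_c}(\kk,\kk)\ne0$. Thus $\pd_{A_c}\kk=n$.
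\end{proof}

\appendix
\section{Labelling the basis by roots}\label{app:roots}

Yan and Zhu also note that the basis in Theorem~A can be indexed by the faces of the real $c$-cluster complex of Reading and Stella. For completeness we check this, following the comparison in \cite[Section~5]{YZ}. Taking joins, we may assume that $W$ is irreducible.

The Reading--Stella complex is the flag complex of a compatibility relation on a set $\Phi_c^{\mathrm{re}}$ of real roots. The relation is invariant under a permutation $\tau_c$ of that set. We use the following description from \cite[Sections~3--5, especially Propositions~3.12 and~5.12]{RS}, with \cite[Sections~2 and~8]{HRe} for its translation into dimension vectors.
\begin{itemize}
\item Each simple root $\alpha$, with indecomposable projective $P_\alpha$ and injective $I_\alpha$, gives an infinite $\tau_c$-orbit
\[
 \dots,\ \dim\tau^{-1}P_\alpha,\ \dim P_\alpha,\ -\alpha,\ \dim I_\alpha,\ \dim\tau I_\alpha,\ \dots
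\]
The remaining roots are the dimension vectors of the indecomposables of length less than $p$ in the tubes with $p>1$ simple objects. On these, $\tau_c$ acts as $\tau$.
\item The root $-\alpha$ is compatible with $\beta\ne-\alpha$ exactly when the $\alpha$-coordinate of $\beta$ is zero.
\item Roots from different tubes are compatible. Two roots from one tube are compatible exactly when their cyclic intervals of composition factors are nested, or are disjoint and not adjacent.
\end{itemize}

\begin{proposition}[Root labels]
For an exceptional module $X$, put $\lambda(X)=\dim X$ if $X$ is not preinjective, $\lambda(X)=-\alpha$ if $X=I_\alpha$, and $\lambda(X)=\dim\tau^{-1}X$ otherwise. Then $\lambda$ is an isomorphism from $\Delta$ to the real Reading--Stella complex.
\end{proposition}

\begin{proof}
In a tube, write $[i,j]$ for the indecomposable with factors $\tau^iR,\dots,\tau^jR$. The group $\Ext^1([i,j],[k,l])$ is dual to $\Hom([k,l],[i+1,j+1])$. So it is nonzero exactly when $i<k\le j+1\le l$ after translating $[k,l]$ by some multiple of $p$. Hence the regular vertices are the indecomposables of length less than $p$, and adjacency among them is the compatibility described above.

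It follows that $\lambda$ is a bijection on vertices. Viewed on $\cC$, it carries $\tau$ to $\tau_c$. It remains to compare pairs containing a bundle, and by invariance we may take that bundle to be $\tau P_\alpha$, whose label is $-\alpha$. For any other vertex $Y\in\cC$,
\[
 \Ext^1(Y,\tau P_\alpha)\cong D\Hom(P_\alpha,Y),\qquad
 \Ext^1(\tau P_\alpha,Y)\cong\Hom(P_\alpha,\tau^{-1}Y[1]).
\]
If $Y$ is a module, the second group is zero. If $Y$ is a shifted preinjective, the first is zero. In each case the remaining group vanishes exactly when the $\alpha$-coordinate of $\lambda(Y)$ does. So the two flag complexes have the same edges.
\end{proof}

\end{document}
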